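\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CE}[1]{\textsc{Constructive-Exists-#1}}
\newcommand{\rest}{\succ\overset{\text{(rest)}}{\ldots}}
\newcommand{\bigO}{\mathcal{O}}

\title{\Large\bf Making a Pair Stable Is Hard: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Bredereck, Heeger, and Niedermeier showed that manipulating a \textsc{Stable Marriage} instance so that a given pair belongs to a stable matching is W[1]-hard with respect to the budget. For swaps in preference lists, they even ruled out an $\bigO(n^{1-\epsilon})$-approximation in FPT time unless $\mathrm{FPT}=\mathrm{W[1]}$. We replace their chain of three reductions for swaps by one direct reduction with five kinds of preference lists. The same instance also gives their theorem on reordering lists and deleting acceptability. A second short reduction gives their theorem on adding agents. All three theorems are obtained at full strength.
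\end{abstract}

\section{Introduction}

A \textsc{Stable Marriage} instance consists of men and women who rank each other. A matching is stable if no man and woman would both rather be together than stay as they are. Suppose that an outsider wants one particular couple to form. For example, a company assigns trainees to mentors by a stable matching, and a manager would like a certain trainee to work with a certain mentor. How many small changes to the submitted rankings does she have to negotiate before some stable matching contains this pair?

Boehmer, Bredereck, Heeger, and Niedermeier~\cite{BBHN} call this goal \textsl{Constructive-Exists}. Their main hardness result says that it is intractable for the manipulative actions \textsl{Add}, \textsl{DeleteAcceptability}, \textsl{Reorder}, and \textsl{Swap}, even for small budgets~$\ell$ \cite[Theorems~1--3]{BBHN}. It culminates in the theorem that, unless $\mathrm{FPT}=\mathrm{W[1]}$, the number of swaps needed cannot be approximated within a factor of $\bigO(n^{1-\epsilon})$ in $f(\ell)n^{\bigO(1)}$ time. We give a simpler proof of this theorem and of its two companions. The algorithms and the other manipulation goals in~\cite{BBHN} are not our subject.

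\paragraph*{Related Work.}
The proof for \textsl{Swap} in~\cite{BBHN} has three stages. \textsc{Clique} is reduced to adding agents, additions are simulated by a restricted kind of swaps, and the restriction is then enforced by cyclically arranged dummy agents. The last stage needs a lemma showing that few swaps cannot separate the dummy couples. For \textsl{Reorder} and \textsl{DeleteAcceptability}, there is another reduction from \textsc{Clique}, analyzed by a counting argument that ends in a quadratic inequality.

Subsequent papers treat weighted actions~\cite{GJ}, further goals and the roommates setting~\cite{BCK,CS}, and robustness~\cite{BB}. We are not aware of a simpler proof of the three theorems. The overview by Chen and Schlotter~\cite{CS} refers to~\cite{BBHN} for the hardness of all four problems, and Boehmer and Boehmer~\cite{BB} reuse the route via additions and dummy agents.

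We borrow several ideas. From~\cite{BBHN} we take the \emph{penalizing agents}, who block with the designated pair unless they get good partners, and the idea of padding lists to make swaps expensive. Our vertex gadget is the six-agent path that serves as an edge gadget in \cite[Section~3.1.2]{BBHN}. Representing the edges of a graph by potential blocking pairs is also a known device, used in~\cite{BBHN} for \textsc{Exact-Exists-Delete}. Chen, Skowron, and Sorge~\cite{CSS} reduce from \textsc{Independent Set}, with a budget linear in the solution size, to the related problem of obtaining a perfect stable matching by swaps in incomplete lists; see also Eiben et al.~\cite{EGNRWY}. Finally, our reduction for \textsl{Add} is a trimmed version of the one in~\cite{BBHN} and rests on the same counting idea.

\paragraph*{Our Contributions.}
We reduce from \textsc{Multicolored Independent Set}. Table~\ref{tab} compares the outcome with the original proofs. Three observations account for the savings.
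\begin{itemize}
\item A single action can release both a man and a woman representing a vertex. Stability itself then tests whether the chosen vertices are independent, so there are no edge gadgets.
\item The padding can be done in the graph. We add vertices adjacent to everything and pad the lists with their agents. We never have to prove that these agents stay in place, because such vertices lie in no independent set of size at least two. This removes the dummy lemma and both intermediate problems.
\item The budget is one action per color, and each color needs one. This replaces the counting argument for \textsl{Reorder} and \textsl{DeleteAcceptability}.
\end{itemize}
The complete proof for \textsl{Swap} is contained in Sections~\ref{se:construction} and~\ref{se:swap}. The only outside result it uses is the W[1]-hardness of \textsc{Clique}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
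\toprule
 & Boehmer et al.~\cite{BBHN} & This paper\\
\midrule
Intermediate problems for \textsl{Swap} & two & none\\
Gadgets for \textsl{Swap} & vertex, edge, addition, dummy & vertex\\
\textsl{Reorder}, \textsl{DeleteAcceptability} & separate instance & same instance\\
Budget for these three actions & $k+\binom k2$ & $k$\\
\bottomrule
\end{tabular}
\caption{Comparison of the proofs; $k$ is the size of the clique or independent set sought.}
\label{tab}
\end{table}

\paragraph*{Organization of the Paper.}
Section~\ref{se:prel} fixes the definitions. Section~\ref{se:ce} presents the construction, applies it to \textsl{Swap} and then to \textsl{DeleteAcceptability} and \textsl{Reorder}, and ends with \textsl{Add}. Section~\ref{se:conc} lists two questions.

\section{Preliminaries}\label{se:prel}

\subsection{Parameterized Complexity}

We write $[k]=\{1,\dots,k\}$ and refer to Cygan et al.~\cite{CFK} for the classes FPT and W[1]. \textsc{Clique} asks whether a graph has $k$ pairwise adjacent vertices; it is W[1]-hard with respect to~$k$~\cite{DF}. In \textsc{Multicolored Independent Set}, the vertex set of the input graph is partitioned into $k\ge2$ nonempty cliques $V_1,\dots,V_k$, and we ask for $k$ pairwise non-adjacent vertices. This problem is W[1]-hard by a standard reduction from \textsc{Clique}: take all pairs $(i,v)$ of an index $i\in[k]$ and a vertex~$v$, and join distinct pairs $(i,u)$ and $(j,v)$ unless $i\ne j$ and $\{u,v\}$ is an edge.

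\subsection{Stable Marriage}

An instance has $n$ men and $n$ women, each with a strict and complete preference list over the other side. A man and a woman \emph{block} a matching if each of them is unassigned or prefers the other to the assigned partner. A matching without blocking pairs is \emph{stable}. The ending ``$\rest$'' of a list stands for all agents not yet listed, in any order.

\subsection{Manipulative Actions and the Manipulation Goal}

A \textsl{Swap} exchanges two consecutive entries of one list. A \textsl{Reorder} permutes one list arbitrarily. A \textsl{DeleteAcceptability} action removes a man and a woman from each other's lists, after which they can neither be matched together nor block; we say that it deletes the pair. For \textsl{Add}, the input marks some of the $2n$ agents as initially absent, and one action brings in one of them.

For a type $\mathcal X$ of action, the input of \CE{}$\mathcal X$ is an instance, a pair $\{m^*,w^*\}$, and a budget~$\ell$. A \emph{solution} is a sequence of actions of type $\mathcal X$ after which some stable matching contains $\{m^*,w^*\}$. The question is whether there is a solution with at most $\ell$ actions. As in~\cite{BBHN}, \textsl{Reorder} may not be applied to $m^*$ or $w^*$, whereas swaps are allowed in all lists.

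A \emph{$\rho(n)$-approximation} returns a solution or gives up, and it must return a solution with at most $\rho(n)\cdot\ell$ actions whenever one with at most $\ell$ actions exists.\footnote{An algorithm whose ratio and running time refer to the optimum instead of $\ell$ gives such an approximation: stop it once it exceeds the time allowed for optima up to~$\ell$.}

\section{\textsl{Constructive-Exists}}\label{se:ce}

\subsection{One Construction for Three Actions}\label{se:construction}

Let $G$ with cliques $V_1,\dots,V_k$ be an instance of \textsc{Multicolored Independent Set} with $N$ vertices, and let $r\ge N$ be an integer. Obtain $H$ from $G$ by adding a set $Z$ of $r$ new vertices, each adjacent to all other vertices of~$H$. Then every set $V_i\cup Z$ is a clique. Let $\Gamma(v)$ be the set of neighbors of $v$ in~$H$.

The instance $\mathcal I_r$ contains the designated agents $m^*$ and $w^*$, two \emph{penalizing agents} $m_i^\dagger$ and $w_i^\dagger$ for each $i\in[k]$, and men $m_v,m_v',m_v''$ and women $w_v,w_v',w_v''$ for each vertex $v$ of~$H$. Hence
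\begin{equation}\label{eq:size}
r\;\le\; n=3(N+r)+k+1\;\le\;8r .
\end{equation}
For a vertex set $X$, we write $w_X$ for the women $w_v$ with $v\in X$ in some fixed order, and likewise for the other kinds of agents. The men's lists are
\begin{align*}
m_v &\colon\ w_v'\succ w_{\Gamma(v)}\succ \boxed{w''_Z}\succ w_1^\dagger\succ\dots\succ w_k^\dagger\rest,\\
m_v' &\colon\ w_v''\succ w_v\rest,\\
m_v'' &\colon\ w_v''\succ w_v'\rest,\\
m_i^\dagger &\colon\ w_{V_i}\succ w^*\succ\boxed{w_Z}\rest,\\
m^* &\colon\ w_1^\dagger\succ\dots\succ w_k^\dagger\succ\boxed{w_Z}\succ w^*\rest.
\end{align*}
The women's lists arise by exchanging the letters $m$ and $w$ throughout. We call the boxed blocks \emph{buffers}; each has $r$ entries. The budget is $\ell:=k$.

The agents $m_v''$ and $w_v''$ are each other's top choice. Separating them frees $m_v$ and $w_v$ to serve two penalizing agents (see Figure~\ref{fig}). This gives the forward direction.

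\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.6,v/.style={circle,fill,inner sep=1.8pt}]
\node[v,label=90:{$w_i^\dagger$}] (a) at (0,0) {};
\node[v,label=90:{$m_v$}] (b) at (1,0) {};
\node[v,label=90:{$w_v'$}] (c) at (2,0) {};
\node[v,label=90:{$m_v''$}] (d) at (3,0) {};
\node[v,label=90:{$w_v''$}] (e) at (4,0) {};
\node[v,label=90:{$m_v'$}] (f) at (5,0) {};
\node[v,label=90:{$w_v$}] (g) at (6,0) {};
\node[v,label=90:{$m_i^\dagger$}] (h) at (7,0) {};
\draw[very thick] (b)--(c) (d)--(e) (f)--(g);
\draw[dashed] (a)--(b) (c)--(d) (e)--(f) (g)--(h);
\end{tikzpicture}
\caption{The agents of a vertex $v\in V_i$ and the two penalizing agents of its color. The dashed pairs are matched if $v$ is selected, and the solid pairs otherwise.}
\label{fig}
\end{figure}

\begin{lemma}\label{le:forward}
Let $S$ be an independent set of size $k$ in $G$. Swapping the first two men in the list of $w_v''$ for all $v\in S$ is a solution for $\mathcal I_r$. So is deleting $\{m_v'',w_v''\}$ for all $v\in S$.
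\end{lemma}

\begin{proof}
Either manipulation makes $m_v'$ the top choice of $w_v''$ for $v\in S$. The set $S$ has exactly one vertex in each $V_i$. Match $m^*$ with $w^*$, and for each vertex $v$ of $H$ take the pairs
\begin{align*}
&\{m_v,w_v'\},\ \{m_v'',w_v''\},\ \{m_v',w_v\} &&\text{if } v\notin S,\\
&\{m_v,w_i^\dagger\},\ \{m_v'',w_v'\},\ \{m_v',w_v''\},\ \{m_i^\dagger,w_v\} &&\text{if } v\in S\cap V_i.
\end{align*}
Call an agent \emph{safe} if it is in no blocking pair. The following agents have their top choice and are therefore safe: $m_v,w_v,m_v'',w_v''$ for $v\notin S$, and $m_v',w_v',w_v''$ for $v\in S$. A penalizing agent prefers to its partner only agents $m_v$ or $w_v$ with $v\notin S$, so it is safe too. Each remaining man prefers only safe women to his partner:
\begin{itemize}
\item For $m_v'$ with $v\notin S$ and for $m_v''$ with $v\in S$, the only candidate is $w_v''$.
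\item For $m^*$, these women are $w_Z$ and the penalizing women.
\item For $m_v$ with $v\in S$, they are $w_v'$, $w_Z''$, some penalizing women, and $w_{\Gamma(v)}$. The women $w_{\Gamma(v)}$ are safe because $S$ is independent.
\end{itemize}
Thus all men are safe, and the matching is stable.
\end{proof}

For the backward direction, we say that a solution \emph{respects the buffers} if every list with a buffer keeps all its entries, and every agent originally in front of that buffer still precedes every agent originally behind it. Nothing is required of the positions of the buffer agents themselves, or of the lists without a buffer.

\begin{lemma}\label{le:backward}
If $\mathcal I_r$ has a solution that respects the buffers, then $G$ has an independent set of size~$k$.
\end{lemma}

\begin{proof}
Let $M$ be a stable matching of the manipulated instance that contains $\{m^*,w^*\}$. Since $m^*$ still prefers $w_i^\dagger$ to $w^*$, the woman $w_i^\dagger$ has a partner whom she prefers to~$m^*$. He cannot come from behind her buffer, so he is $m_{u_i}$ for some $u_i\in V_i\cup Z$. Symmetrically, the partner of $m_i^\dagger$ is $w_{v_i}$ for some $v_i\in V_i\cup Z$.

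For all $i,j\in[k]$, the vertices $u_i$ and $v_j$ are not adjacent in~$H$. Otherwise $m_{u_i}$ and $w_{v_j}$ would block $M$, because they originally list each other in front of their buffers and their partners behind them. As $V_i\cup Z$ is a clique, the case $i=j$ gives $u_i=v_i$. Hence $u_1,\dots,u_k$ are pairwise non-adjacent, and they are distinct since $M$ is a matching. As $k\ge2$, none of them lies in~$Z$.
\end{proof}

\subsection{\textsl{Swap}}\label{se:swap}

The two lemmas yield the inapproximability theorem.

\begin{theorem}[{\cite[Theorem~3]{BBHN}}]\label{th:swap}
Assume $\mathrm{FPT}\ne\mathrm{W[1]}$, and let $\epsilon>0$ and $f$ be computable. Then \CE{Swap} has no $\bigO(n^{1-\epsilon})$-approximation with running time $f(\ell)n^{\bigO(1)}$. The same is true if the only permitted swaps are those of the first two men in a woman's list.
\end{theorem}

\begin{proof}
Two agents on opposite sides of a buffer have at least $r$ entries between them. A swap decreases this number by at most one, and the two can change their order only when it is zero. So every solution with at most $r$ swaps respects the buffers. By Lemmas~\ref{le:forward} and~\ref{le:backward}, we have the following gap:
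\begin{itemize}
\item If $G$ has an independent set of size $k$, then $\mathcal I_r$ has a solution with $k$ swaps, all of the restricted kind.
\item Otherwise, $\mathcal I_r$ has no solution with at most $r$ swaps of any kind.
\end{itemize}
Suppose there is a $Cn^{1-\epsilon}$-approximation for either variant, where $C$ is a positive integer. Choose $r:=N+(8Ck)^{\lceil1/\epsilon\rceil}$, which is polynomial in~$N$. By~\eqref{eq:size}, we have $n^\epsilon\ge8Ck$, and thus
\[
Cn^{1-\epsilon}\cdot k\le n/8\le r .
\]
Hence the algorithm returns a solution with at most $r$ swaps exactly if $G$ has an independent set of size~$k$. This decides \textsc{Multicolored Independent Set} in $f(k)N^{\bigO(1)}$ time.
\end{proof}

\subsection{\textsl{DeleteAcceptability} and \textsl{Reorder}}

A single action of these two types can overcome a buffer. However, the budget leaves no room for doing so.

\begin{lemma}\label{le:tight}
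Every solution for $\mathcal I_r$ that consists of at most $k$ \textsl{Reorder} actions, or of at most $k$ \textsl{DeleteAcceptability} actions, respects the buffers.
\end{lemma}

\begin{proof}
For $i\in[k]$, consider the following disjoint sets of pairs:
\begin{align*}
L_i&:=\{\{m_v,w_v'\}:v\in V_i\}\cup\{\{m^*,w_i^\dagger\}\},\\
C_i&:=\{\{m_v'',w_v''\}:v\in V_i\},\\
R_i&:=\{\{m_v',w_v\}:v\in V_i\}\cup\{\{m_i^\dagger,w^*\}\}.
\end{align*}
An action \emph{hits} a pair if it deletes the pair or reorders the list of one of its members. Over all $i$, only $m^*$ and $w^*$ occur in more than one of these pairs, and their lists cannot be reordered. So each action hits at most one of them.

Let $M$ be a stable matching of the manipulated instance that contains $\{m^*,w^*\}$. Suppose that no pair of $L_i\cup C_i$ is hit, and let $v\in V_i$. Then $m_v''$ and $w_v''$ are mutual top choices, so they are matched in~$M$. It follows that $\{m_v,w_v'\}\in M$, because $w_v'$ is the top choice of $m_v$ and she prefers nobody but $m_v''$ to him. Thus all men whom $w_i^\dagger$ prefers to $m^*$ are matched to other women, and $\{m^*,w_i^\dagger\}$ blocks~$M$, a contradiction.

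So for every $i$, some pair of $L_i\cup C_i$ is hit, and by symmetry some pair of $C_i\cup R_i$ is hit. With at most $k$ actions, there is exactly one action for each $i$, and it must hit a pair of~$C_i$. Consequently, only lists of agents $m_v''$ and $w_v''$ change, and these lists have no buffers.
\end{proof}

Take $r:=N$, and note that each swap in Lemma~\ref{le:forward} is a reordering of the list of a woman other than~$w^*$. Lemmas~\ref{le:forward}--\ref{le:tight} then give the following.

\begin{theorem}[{\cite[Theorem~2]{BBHN}}]\label{th:reorder}
\CE{DeleteAcceptability} and \CE{Reorder} are W[1]-hard with respect to~$\ell$. For \textsl{Reorder}, this remains true if only the lists of women may be changed.
\end{theorem}

\begin{remark}
For $r=N$ we have $\ell=k$ and $n\le8N$. Under the Exponential Time Hypothesis, \textsc{Clique} on a graph $(V,E)$ cannot be solved in $f(k)|V|^{o(k)}$ time for any computable~$f$~\cite{CHKX}. Under this hypothesis, none of the three problems above can therefore be solved in $f(\ell)n^{o(\ell)}$ time. This matches the $n^{\bigO(\ell)}$-time algorithms in \cite[Section~3.2]{BBHN}. The reductions given there only exclude exponents in $o(\sqrt\ell)$.
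\end{remark}

\subsection{\textsl{Add}}

The theorem for \textsl{Add} allows additions on one side only, and we use a separate reduction for it. Let $(G=(V,E),k)$ be an instance of \textsc{Clique}, and put $q:=\binom k2$ and $p:=|V|-k$. We may assume that $p\ge0$ and $|E|\ge q$. Fix orders of $V$ and $E$, which the blocks $w_V$ and $m_E$ below follow. For $v\in V$, $e=\{x,y\}\in E$, $i\in[q]$, and $j\in[p]$, the instance $\mathcal J$ has the following agents:
\begin{align*}
m_v&\colon\ w_v\rest, &
w_v&\colon\ m_v\succ m_E\succ m_1^\dagger\succ\dots\succ m_p^\dagger\rest,\\
m_e&\colon\ w_x\succ w_y\succ w_1^\dagger\succ\dots\succ w_q^\dagger\rest, &&\\
m_j^\dagger&\colon\ w_V\succ w^*\rest, &
w_i^\dagger&\colon\ m_E\succ m^*\rest,\\
m^*&\colon\ w_1^\dagger\succ\dots\succ w_q^\dagger\succ w^*\rest, &
w^*&\colon\ m_1^\dagger\succ\dots\succ m_p^\dagger\succ m^*\rest.
\end{align*}
To make both sides equally large, there are $p+|E|-q$ further women with arbitrary lists. The initially absent agents are the men $m_v$ and $m_e$, and the budget is $\ell:=k+q$.

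\begin{lemma}\label{le:add1}
If $G$ has a clique $K$ of size $k$, then $\mathcal J$ has a solution with $\ell$ additions.
\end{lemma}

\begin{proof}
Add the men of the $k$ vertices and $q$ edges of~$K$. Match $m^*$ with $w^*$, and $m_v$ with $w_v$ for $v\in K$. Match $w_i^\dagger$ with the man of the $i$-th edge of $K$, and $m_j^\dagger$ with the woman of the $j$-th vertex outside~$K$. Now all present men are assigned.

Suppose that a man prefers a woman to his partner. If she is $w_v$ with $v\in K$, then she has her top choice. Otherwise there are two cases. Either she is $w_i^\dagger$, and he is $m^*$ or the man of an edge later than the $i$-th edge of~$K$. Or she is the partner of some $m_j^\dagger$, and he is $m_{j'}^\dagger$ with $j'>j$. In both cases she prefers her partner to him, so the matching is stable.
\end{proof}

\begin{lemma}\label{le:add2}
If $\mathcal J$ has a solution of any size, then $G$ has a clique of size~$k$.
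\end{lemma}

\begin{proof}
Consider a stable matching that contains $\{m^*,w^*\}$ after the additions. Since $m_j^\dagger$ does not block with $w^*$, his partner is in~$w_V$. Let $K$ consist of the $|V|-p=k$ vertices whose women are not matched to any~$m_j^\dagger$. Since $w_i^\dagger$ does not block with $m^*$, her partner is some~$m_e$. If $e$ had an endpoint $v\notin K$, then $m_e$ and $w_v$ would block. So $K$ contains $q=\binom k2$ distinct edges and is a clique.
\end{proof}

Lemmas~\ref{le:add1} and~\ref{le:add2} prove the last of the three theorems.

\begin{theorem}[{\cite[Theorem~1]{BBHN}}]\label{th:add}
With respect to $\ell$, it is W[1]-hard to distinguish instances of \CE{Add} that have a solution with at most $\ell$ additions from instances that have no solution at all. This holds even if only men can be added.
\end{theorem}

\section{Conclusion}\label{se:conc}

One symmetric instance explains the hardness of making a pair stable by swaps, by reorderings, and by deleting acceptability. For swaps, it separates cost at most $k$ from cost above~$n/8$. The second bound is best possible up to a constant factor, since $2(n-1)$ swaps turn $m^*$ and $w^*$ into mutual top choices.

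Our argument leaves two questions open. First, Lemma~\ref{le:tight} relies on a tight budget, so it does not tell whether the factor-2 approximation for \textsl{Reorder} from~\cite{BBHN} can be improved. Second, it would be interesting to know whether padding the source graph can also replace the dummy agents in other reductions for swap problems, such as those in~\cite{BB}.

\end{document}
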